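\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Db}{\mathrm{D}^b(\kk_\R)}
\newcommand{\Dc}{\mathrm{D}^b_{\R c}(\kk_\R)}
\newcommand{\eps}{\varepsilon}
\newcommand{\oo}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\oc}[1]{\mathopen{]}#1\mathclose{]}}
\newcommand{\co}[1]{\mathopen{[}#1\mathclose{[}}
\newcommand{\tc}{\mathsf{c}}
\newcommand{\tv}{\mathsf{v}}
\newcommand{\tho}{\mathsf{h}}
\DeclareMathOperator{\dgm}{dgm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

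\title{Level-sets persistence and sheaves via two filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Berkouk, Ginot and Oudot which identifies the interleaving distance of Mayer--Vietoris systems with the convolution and bottleneck distances of sheaves on the real line. A colimit in the Mayer--Vietoris sequence reduces a system, in each degree, to two one-parameter persistence modules and a vector space with two filtrations. The classification of systems and their stability then follow from the classical one-parameter theorems and one lemma of linear algebra. We use neither the decomposition theorem for middle-exact modules nor the derived isometry theorem, and we recover the latter. The proof applies to all bounded pointwise finite-dimensional systems.
\end{abstract}

\tableofcontents

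\section{Introduction}

The topology of a continuous function $f\colon X\to\R$ can be recorded in two ways. \emph{Level-sets persistence} keeps the homology groups $H_i(f^{-1}(\oo{-x,y}))$, which form persistence modules over the half-plane $\Delta^+=\{(x,y)\mid x+y>0\}$, and compares such data by the interleaving distance $d_I$. \emph{Sheaf theory}, following Curry~\cite{Cur} and Kashiwara--Schapira~\cite{KS18}, keeps the derived pushforward $\mathrm{R}f_*\kk_X$. Sheaves are compared by the convolution distance $d_C$, or by the bottleneck distance $d_B$ between their graded barcodes.

Berkouk, Ginot and Oudot~\cite{BGO} showed that the two points of view agree. They introduced \emph{Mayer--Vietoris systems}, which are graded modules over $\Delta^+$ equipped with connecting morphisms. They also built a functor $M\mapsto\overline M$ from systems to sheaves and a functor $\Psi$ in the opposite direction, and proved that both preserve distances.

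Their proof rests on two substantial theorems. One is the block decomposition of middle-exact two-parameter modules~\cite{CO,BCB}, which then has to be made compatible with the connecting morphisms. The other is the derived isometry theorem $d_C=d_B$ of Berkouk and Ginot~\cite{BG}. It is proved by computing all derived morphisms between interval sheaves, reducing the half-open bars to one-parameter persistence, and treating the other bars with Bjerkevik's rank argument~\cite{Bje} and Hall's marriage theorem. The purpose of this paper is to do without both theorems.

\begin{center}
\emph{We let both sides of the Mayer--Vietoris rectangle go to infinity,\\ and read everything off the resulting exact sequence.}
\end{center}

This sequence describes a system through the global homology $V$ and the maps to $V$ from the homology of left and right half-lines. The kernels of these maps are one-parameter modules, and their images are two filtrations of $V$. A basis adapted to both filtrations gives our first statement, proved in Section~\ref{S:class}.

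\begin{thm}[Classification]\label{T:class}
A pointwise finite-dimensional Mayer--Vietoris system is a direct sum of non-zero block systems, and the multiset of summands is unique.
\end{thm}

An interleaving moves each filtration by a bounded amount. If we move one filtration at a time, the adapted bases can be matched by sorting them. On the sheaf side, each bar is a two-term complex of constant sheaves on closed half-lines or on the whole line, where convolution is a translation. These two observations give the main theorem, proved in Section~\ref{S:iso}.

\begin{thm}[Isometry]\label{T:main}
Let $M,N$ be bounded pointwise finite-dimensional Mayer--Vietoris systems, and let $F,G\in\Dc$.
\begin{enumerate}
\item The objects $\overline M$ and $\overline N$ are direct sums of shifted interval sheaves, and
\[d_I(M,N)=d_C(\overline M,\overline N)=d_B(\B(\overline M),\B(\overline N)).\]
\item The system $\Psi F$ is strongly pointwise finite-dimensional, $\overline{\Psi F}\cong F$, and
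\[d_B(\B(F),\B(G))=d_C(F,G)=d_I(\Psi F,\Psi G).\]
\item One has $\overline M\cong\overline N$ if and only if $d_I(M,N)=0$.
\end{enumerate}
\end{thm}

These are Theorems 1.1 and 1.2 of~\cite{BGO} with weaker hypotheses. There, the first is stated for systems bounded below, and the second for strongly pointwise finite-dimensional systems. We never need $\overline M$ to be constructible, a property which can fail even under the stronger hypothesis (Example~\ref{E:nonconstr}).

\subsection{Related work}

Separating the classes which survive in global homology from those which do not is the principle of extended persistence~\cite{CEH}, which was related to level sets in~\cite{CdSM}. For a function, the two filtrations of global homology and the stable planar configuration they define were studied by Burghelea, partly with Haller; see~\cite{Bur}. The closest algebraic work is Usher's. In~\cite{Ush23} he constructs doubly-orthogonal bases, proves their stability, and builds interlevel modules from chain complexes with two filtrations. In~\cite{Ush26} he proves decomposition and isometry theorems for filtered cospans under finiteness hypotheses. We start instead from an abstract system, with no chain model and with $V$ possibly of infinite dimension.

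Lemma~\ref{L:two} is a variant of these results and of the stability of free two-parameter modules due to Botnan and Lesnick~\cite{BoL}. We borrow from~\cite{BoL} the idea of treating one coordinate at a time, and from Bauer and Lesnick~\cite{BaL} that of matching by sorting. The injectivity of death blocks, used in Section~\ref{S:class}, appears in~\cite[Lemma~2.1]{BCB} and is used in~\cite{BGO} as well. Closing a chain of inequalities by means of $\Psi$ is also the strategy of~\cite{BGO}. All of these ingredients are proved below. Our contribution is the reduction which makes them sufficient.

A different approach enlarges the indexing poset so as to include relative cohomology. It leads to a structure theorem~\cite{BBF} and to an equivalence of categories with tame derived sheaves~\cite{BF}. We do not use it.

\subsection{Notations and quoted results}

\begin{itemize}
\item We fix a field $\kk$ and write $\oo{a,b}$ for open intervals. A point $(x,y)\in\Delta^+$ stands for the interval $\oo{-x,y}$, so that the product order is inclusion.
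\item A \emph{module} over $\R$ or $\Delta^+$ is a functor from this poset to vector spaces. It is \emph{pointwise finite-dimensional} (pfd) if its values have finite dimension. For an interval or a product of intervals $D$, the module $\kk^D$ is $\kk$ at the points of $D$, with identity maps, and $0$ elsewhere.
\item For $s\in\R^2_{\ge0}$ we put $M[s](v)=M(v+s)$, and we write $\vec\eps=(\eps,\eps)$. The structure maps give a \emph{translation} $M\to M[s]$. An integer in brackets is a shift of degree.
\item A \emph{ray} is a set $X$ of the form $\R$, $\oo{a,\infty}$ or $\co{a,\infty}$, and $X^c=\R\setminus X$.
\item Two elements $a,a'$ of $[-\infty,\infty]$ are \emph{$\eps$-close} if $a\le a'+\eps$ and $a'\le a+\eps$.
\end{itemize}

From persistence theory we quote only the two classical one-parameter theorems.
\begin{itemize}
\item[(A)] \cite{CB} A pfd module over $\R$ is a direct sum of modules $\kk^J$, for a unique multiset of intervals $J$.
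\item[(B)] \cite{CCGGO,BaL} If two pfd modules over $\R$ are $\eps$-interleaved, there is a partial bijection between their intervals such that matched intervals have $\eps$-close infima and $\eps$-close suprema, and unmatched intervals have length at most $2\eps$.
\end{itemize}
The next two facts give a meaning to the barcodes in Theorem~\ref{T:main}. Here $\kk_I$ is the constant sheaf on an interval $I$, extended by zero.
\begin{itemize}
\item[(C)] \cite[\S1]{KS18} An object of the bounded constructible derived category $\Dc$ is isomorphic to a locally finite direct sum of objects $\kk_I[-n]$.
\item[(D)] If a sheaf is a direct sum of sheaves $\kk_I$, the multiset of intervals $I$ is unique. Since $\operatorname{End}(\kk_I)=\kk$, this is the Krull--Remak--Schmidt--Azumaya theorem~\cite[Ch.~I]{Gab}.
\end{itemize}
Finally we use two textbook properties of sheaf cohomology.
\begin{itemize}
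\item[(E)] \cite[\S2.7]{KS90} Let $p\colon Z\to W$ be a continuous map of locally compact spaces, with a section $\sigma$ such that $\sigma p$ is homotopic to $\mathrm{id}_Z$ over $W$. Then the pull-back $H^n(W;G)\to H^n(Z;p^{-1}G)$ is bijective for every sheaf $G$.
\item[(F)] \cite[II.4.12]{God} On a compact Hausdorff space, cohomology commutes with direct sums of sheaves, hence with direct sums of complexes lying in a fixed finite range of degrees.
\end{itemize}

\section{Mayer--Vietoris systems over $\R$}

In this section we classify pfd systems and show that interleaved systems have matching summands.

\subsection{Systems and blocks}

\begin{defi}[\cite{BGO}]
A \emph{Mayer--Vietoris system} $M$, or \emph{system}, consists of modules $M_i$ over $\Delta^+$ for $i\in\Z$, and morphisms $\delta^s\colon M_i[s]\to M_{i-1}$ for $s\in\R^2_{>0}$. For $s\le s'$, the map $\delta^s$ must be the translation $M_i[s]\to M_i[s']$ followed by $\delta^{s'}$. Moreover the sequences
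\begin{multline}\label{eq:MV}
\cdots\xrightarrow{\ \delta^s\ }M_i(x,y)\longrightarrow M_i(x+s_1,y)\oplus M_i(x,y+s_2)\\
\longrightarrow M_i(x+s_1,y+s_2)\xrightarrow{\ \delta^s\ }M_{i-1}(x,y)\longrightarrow\cdots
\end{multline}
must be exact, where the unnamed maps are $m\mapsto(m,-m)$ and the sum. Morphisms of systems are morphisms of graded modules which commute with the $\delta^s$.

A system is \emph{pfd} if every $M_i$ is, and \emph{bounded} if all but finitely many $M_i$ vanish. It is \emph{strongly pfd} if it is bounded and pfd and $\varprojlim_{\oo{-x,y}\ni t}M_i(x,y)$ has finite dimension for all $i$ and all $t\in\R$.
\end{defi}

An \emph{$\eps$-interleaving} of two systems, or of two modules, is a pair of morphisms $f\colon M\to N[\vec\eps\,]$ and $g\colon N\to M[\vec\eps\,]$ such that $g[\vec\eps\,]f$ and $f[\vec\eps\,]g$ are the translations. The infimum of such $\eps$ is $d_I(M,N)$. Interleavings compose, so $d_I$ satisfies the triangle inequality.

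A module which depends on only one of $x$ and $y$ turns the first three terms of~\eqref{eq:MV} into a short exact sequence. Hence the homology of a complex of direct sums of such modules is a system.

\begin{defi}\label{D:block}
Let $i\in\Z$ and let $X,Y$ be rays. The \emph{block systems} $S^\tau_i(X,Y)$, of central, vertical and horizontal type $\tau\in\{\tc,\tv,\tho\}$, are the homologies of the following complexes, whose maps are given by inclusions:
\begin{align*}
\tau=\tc:&\quad \kk^{X\times\R}\oplus\kk^{\R\times Y}\to\kk^{\R^2}&&\text{in degrees } i,\ i-1,\\
\tau=\tv:&\quad \kk^{Y\times\R}\to\kk^{X\times\R}&&\text{in degrees } i+1,\ i,\quad\text{for } Y\subset X,\\
\tau=\tho:&\quad \kk^{\R\times Y}\to\kk^{\R\times X}&&\text{in degrees } i+1,\ i,\quad\text{for } Y\subset X.
\end{align*}
The \emph{label} of $S^\tau_i(X,Y)$ is $(\tau,i,a,b)$, where $a=\inf X$ and $b=\inf Y$. It is \emph{trivial} if $\tau\ne\tc$ and $a=b$.
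\end{defi}

Explicitly, $S^\tc_i(X,Y)$ consists of $\kk^{X\times Y}$ in degree $i$ and $\kk^{X^c\times Y^c}$ in degree $i-1$, and $\delta^s$ is the identity wherever its source and target are non-zero. The other two types are the bands $\kk^{(X\setminus Y)\times\R}$ and $\kk^{\R\times(X\setminus Y)}$, placed in degree $i$. These are the block systems of~\cite{BGO}, with infinite endpoints allowed throughout.

Inclusions of rays induce morphisms of block systems, functorially. The translation is one of them, since $S^\tau_i(X,Y)[\vec\eta\,]=S^\tau_i(X-\eta,Y-\eta)$. If $\inf X=\inf X'$, then $X\subset X'-\eta$ for every $\eta>0$. Therefore
\begin{equation}\label{eq:samelabel}
\text{block systems with the same label are $\eta$-interleaved for every $\eta>0$.}
\end{equation}

\subsection{Vector spaces with two filtrations}

A \emph{filtration} of a vector space $V$ is an increasing family $(P(x))_{x\in\R}$ of subspaces with union $V$. Two filtrations $P,P'$ are \emph{$\eps$-close} if $P(x)\subset P'(x+\eps)$ and $P'(x)\subset P(x+\eps)$ for all $x$. A pair of filtrations $(P,Q)$ is \emph{finite} if all the spaces $P(x)\cap Q(y)$ have finite dimension. A basis of $V$ is \emph{adapted} to the pair if each $P(x)$ and each $Q(y)$ is spanned by a part of it. Every $v\in V$ determines two rays
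\[X_v=\{x\mid v\in P(x)\},\qquad Y_v=\{y\mid v\in Q(y)\}.\]

\begin{lem}\label{L:two}
\begin{enumerate}
\item A finite pair has an adapted basis. The multiset of the pairs $(X_e,Y_e)$, for $e$ in this basis, does not depend on the basis.
\item Let $(P,Q)$ and $(P',Q')$ be finite pairs on $V$ such that $P,P'$ are $\eps$-close and $Q,Q'$ are $\eps$-close. Then there is a bijection $e\mapsto e'$ between their adapted bases such that $\inf X_e$ is $\eps$-close to $\inf X'_{e'}$ and $\inf Y_e$ is $\eps$-close to $\inf Y'_{e'}$.
\end{enumerate}
\end{lem}

\begin{proof}
For a ray $Y$, put
\[Q_Y=\bigcap_{y\in Y}Q(y),\qquad Q_Y^-=\sum_{y\notin Y}Q(y),\qquad W_Y=Q_Y/Q_Y^-,\]
and let $W_Y(x)$ be the image of $P(x)\cap Q_Y$ in $W_Y$.

1. The $W_Y(x)$ filter $W_Y$ by finite-dimensional subspaces. So $W_Y$ has a finite or countable basis $w_1,w_2,\dots$ such that each $W_Y(x)$ is spanned by an initial segment. Among the nested finite-dimensional spaces $P(x)\cap Q_Y$ whose image contains $w_n$ there is a smallest one. Lift $w_n$ to a vector $e$ in it. Then $Y_e=Y$, and $e\in P(x)$ whenever $w_n\in W_Y(x)$.

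These lifts, for all $Y$ and $n$, are linearly independent. Indeed, in a relation take the smallest ray $Y$ which occurs and project to $W_Y$; the terms with larger rays lie in $Q_Y^-$ and disappear.

Next let $0\ne v\in P(x)\cap Q(y)$ and $Y=Y_v$. Subtracting from $v$ a combination of lifts lying in $P(x)\cap Q_Y$, we obtain $v'\in P(x)\cap Q_Y^-$. If $v'\neq0$, then $Q_{Y_{v'}}\subset Q_Y^-$ and $v\notin Q_Y^-$, so
\[\dim\bigl(P(x)\cap Q_{Y_{v'}}\bigr)<\dim\bigl(P(x)\cap Q_{Y_v}\bigr).\]
By induction, $P(x)\cap Q(y)$ is spanned by the lifts it contains. Taking unions over $x$ or $y$ shows that the lifts form an adapted basis.

Now take any adapted basis. The spaces $Q_Y$, $Q_Y^-$ and $P(x)\cap Q_Y$ are spanned by parts of it. Hence its vectors with $Y_e=Y$ give a basis of $W_Y$, and those which also satisfy $x\in X_e$ give a basis of $W_Y(x)$. The latter are finite in number for each $x$. We can therefore list the vectors with $Y_e=Y$ as $e_{Y,1},e_{Y,2},\dots$ so that their rays $X_e$ decrease, and then
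\begin{equation}\label{eq:sort}
X_{e_{Y,n}}=\{x\mid \dim W_Y(x)\ge n\}.
\end{equation}
Neither the right-hand side nor the length $\dim W_Y$ of the list depends on the basis.

2. Suppose first that $Q=Q'$. Then $W_Y=W'_Y$, and its filtrations $W_Y(x)$ and $W'_Y(x)$ are $\eps$-close. By~\eqref{eq:sort}, the bijection $e_{Y,n}\mapsto e'_{Y,n}$ moves $\inf X$ by at most $\eps$, and it preserves $Y$. The case $P=P'$ is symmetric. In general, compose the bijections for
\[(P,Q)\leadsto(P',Q)\leadsto(P',Q').\]
The middle pair is finite because $P'(x)\subset P(x+\eps)$, and each coordinate moves only once.
\end{proof}

\subsection{The classification of pfd systems}\label{S:class}

For a system $M$, put
\[A_i(x)=\varinjlim_y M_i(x,y),\qquad B_i(y)=\varinjlim_x M_i(x,y),\qquad V_i=\varinjlim_{x,y}M_i(x,y).\]
Let $A_i^0(x)$ and $P_i(x)$ be the kernel and the image of $A_i(x)\to V_i$. Let $B_i^0(y)$ and $Q_i(y)$ be those of $B_i(y)\to V_i$.

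The maps $\delta^s$ are compatible as $s$ grows, so they factor as
\begin{equation}\label{eq:delta}
M_{i+1}[s]\longrightarrow V_{i+1}\xrightarrow{\ \partial\ }M_i,
\end{equation}
where $V_{i+1}$ is seen as a constant module. Directed colimits are exact, so the colimit of~\eqref{eq:MV} over $s$ is an exact sequence
\[A_{i+1}(x)\oplus B_{i+1}(y)\to V_{i+1}\xrightarrow{\ \partial\ }M_i(x,y)\to A_i(x)\oplus B_i(y)\to V_i .\]
In other words we have a short exact sequence of modules over $\Delta^+$,
\begin{equation}\label{eq:key}
0\longrightarrow\frac{V_{i+1}}{P_{i+1}(x)+Q_{i+1}(y)}\xrightarrow{\ \partial\ }M_i(x,y)\longrightarrow A_i(x)\times_{V_i}B_i(y)\longrightarrow0 .
\end{equation}

Assume that $M$ is pfd. The fibre product contains $A_i^0(x)\oplus B_i^0(y)$ and maps onto $P_i(x)\cap Q_i(y)$. So these spaces have finite dimension for $x+y>0$, and hence for all $x,y$. Thus \emph{$A_i^0$ and $B_i^0$ are pfd modules over $\R$, and $(P_i,Q_i)$ is a finite pair on $V_i$}.

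\begin{proof}[Proof of Theorem~\ref{T:class}]
Choose a basis $\mathcal E_i$ of each $V_i$ adapted to $(P_i,Q_i)$.

\emph{The right-hand term of~\eqref{eq:key}.} Let $e\in\mathcal E_i$. The preimages of $e$ in $A_i(x)$, for $x\in X_e$, form an inverse system of non-empty finite-dimensional affine spaces. This system satisfies the Mittag-Leffler condition and $X_e$ has a coinitial sequence, so its limit is non-empty. Choosing a point of the limit for each $e$ defines a section of the morphism $A_i\to P_i$. Hence $A_i\cong A_i^0\oplus P_i$ over $V_i$, and likewise $B_i\cong B_i^0\oplus Q_i$. So the fibre product is the module
\[A_i^0(x)\oplus B_i^0(y)\oplus\bigl(P_i(x)\cap Q_i(y)\bigr),\]
whose last summand is $\bigoplus_{e\in\mathcal E_i}\kk^{X_e\times Y_e}$.

\emph{The sequence~\eqref{eq:key} splits.} Its left-hand term is
\[C=\bigoplus_{e\in\mathcal E_{i+1}}\kk^{D_e},\qquad D_e=(X_e^c\times Y_e^c)\cap\Delta^+ .\]
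A non-empty $D_e$ is a directed lower set of $\Delta^+$. A morphism from a module to $\kk^{D_e}$ is therefore a linear form on the colimit of that module over $D_e$, and this colimit is exact. So each projection $C\to\kk^{D_e}$ extends to $M_i$. Since $C$ is pfd, it is also the product of the $\kk^{D_e}$, and the extensions define a retraction $M_i\to C$.

\emph{The connecting morphisms.} We have obtained
\[M_i\;\cong\;A_i^0\oplus B_i^0\oplus\bigoplus_{e\in\mathcal E_i}\kk^{X_e\times Y_e}\oplus\bigoplus_{e\in\mathcal E_{i+1}}\kk^{X_e^c\times Y_e^c}.\]
The map $M_i\to V_i$ sends the generator of $\kk^{X_e\times Y_e}$ to $e$ and vanishes on the other three terms. The map $\partial$ sends $e$ to the generator of $\kk^{X_e^c\times Y_e^c}$. By~\eqref{eq:delta}, $M$ is the direct sum of the systems $S_i^\tc(X_e,Y_e)$ for $e\in\mathcal E_i$, and of the modules $A_i^0$ and $B_i^0$ with zero connecting maps. Decompose the latter by~(A). Their colimits vanish, so each of their intervals is bounded above, that is, of the form $X\setminus Y$ for rays $Y\subsetneq X$. This gives the vertical and horizontal summands.

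\emph{Uniqueness.} In any direct sum of block systems, the vertical summands decompose the $A_i^0$, the horizontal ones decompose the $B_i^0$, and the central ones give adapted bases of the $V_i$. So uniqueness follows from~(A) and Lemma~\ref{L:two}(1).
\end{proof}

\subsection{From interleavings to matchings}

\begin{defi}
The \emph{diagram} $\dgm M$ of a pfd system is the multiset of the non-trivial labels of its summands. An \emph{$\eps$-matching} between two multisets of labels is a partial bijection such that:
\begin{itemize}
\item matched labels have the form $(\tau,i,a,b)$ and $(\tau,i,a',b')$, where $a,a'$ are $\eps$-close and $b,b'$ are $\eps$-close;
\item unmatched labels $(\tau,i,a,b)$ satisfy $\tau\ne\tc$ and $b-a\le2\eps$.
\end{itemize}
We write $d_m$ for the infimum of the $\eps$ for which an $\eps$-matching exists.
\end{defi}

\begin{prop}\label{P:stab}
For pfd systems $M$ and $N$, one has $d_m(\dgm M,\dgm N)\le d_I(M,N)$.
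\end{prop}

\begin{proof}
Pass to colimits in an $\eps$-interleaving of $M_i$ and $N_i$. We obtain mutually inverse isomorphisms between the two spaces $V_i$. We also obtain, compatibly with these, $\eps$-interleavings of the two modules $A_i$ and of the two modules $B_i$. So the kernels $A_i^0$ are $\eps$-interleaved, as are the kernels $B_i^0$. Once the spaces $V_i$ are identified, the images $P_i$ are $\eps$-close, as are the images $Q_i$.

Now~(B) matches the vertical and the horizontal summands, and Lemma~\ref{L:two}(2) matches the central ones. A label matched with a trivial label has $b-a\le2\eps$, so it may be left unmatched.
\end{proof}

\section{Sheaves over $\R$ and their distances}

In this section we show that matching barcodes give interleaved sheaves.

\subsection{The convolution distance}

Fix $\eps\ge0$, and let $p,q\colon\R\times[-\eps,\eps]\to\R$ be given by $p(t,u)=t$ and $q(t,u)=t+u$. Since $q$ is proper, the convolution of $F\in\Db$ with $K_\eps=\kk_{[-\eps,\eps]}$ is
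\[F\star K_\eps=\mathrm{R}q_!\,p^{-1}F=\mathrm{R}q_*\,p^{-1}F .\]
Restriction to $\R\times\{0\}$ gives a natural morphism $\phi_F\colon F\star K_\eps\to F$.

\begin{defi}[\cite{KS18}]
An \emph{$\eps$-interleaving} of $F,G\in\Db$ is a pair of morphisms $f\colon F\star K_\eps\to G$ and $g\colon G\star K_\eps\to F$ such that
\[g\circ(f\star K_\eps)=\phi_F\circ(\phi_F\star K_\eps),\qquad f\circ(g\star K_\eps)=\phi_G\circ(\phi_G\star K_\eps).\]
The right-hand sides are the canonical morphisms $F\star K_{2\eps}\to F$ and $G\star K_{2\eps}\to G$. The infimum of such $\eps$ is the \emph{convolution distance} $d_C(F,G)$.
\end{defi}

From now on $U=\oo{-x,y}$ denotes a bounded open interval, and $U^\eps=\oo{-x-\eps,y+\eps}$. Call a sheaf $G$ \emph{acyclic} if $H^n(U;G)=0$ for all $U$ and all $n>0$. Injective sheaves are acyclic. The next lemma is the familiar fact that convolution derives the thickening functor of~\cite{Cur}.

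\begin{lem}\label{L:thick}
The functor $T=q_*p^{-1}$ satisfies $TG(U)=G(U^\eps)$, naturally in $U$ and $G$, and it preserves acyclic sheaves. If $F$ is a bounded below complex of acyclic sheaves, then $TF$ represents $F\star K_\eps$, and $\phi_F$ is given by the restrictions $F(U^\eps)\to F(U)$.
\end{lem}

\begin{proof}
Write $U=\oo{c-r,c+r}$. The map $p\colon q^{-1}(U)\to U^\eps$ has convex fibres and the section $t\mapsto\bigl(t,-\eps(t-c)/(r+\eps)\bigr)$. By~(E), pull-back gives
\[H^n(U^\eps;G)\cong H^n(q^{-1}(U);p^{-1}G).\]
For $n=0$ this is the formula for $TG(U)$. If $G$ is acyclic, it shows that $\mathrm{R}^nq_*p^{-1}G=0$ for $n>0$, and then that $H^n(U;TG)=0$ for $n>0$. So $T$ computes the convolution on complexes of acyclic sheaves. Finally, pulling back by $p$ and restricting to $U\times\{0\}$ is the restriction from $U^\eps$ to $U$.
\end{proof}

\subsection{Graded barcodes and the bottleneck distance}

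For $-\infty\le a<\infty$, put $L_a=\kk_{\oc{-\infty,-a}}$ and $R_a=\kk_{\co{a,\infty}}$. Here and below, intervals are intersected with $\R$, so that $L_{-\infty}=R_{-\infty}=\kk_\R$. These sheaves are acyclic, because intervals are contractible. The space of sections of $L_a$ over $\oo{-x,y}$ is $\kk$ if $x>a$, and $0$ otherwise. For $R_a$ the condition is $y>a$. For $a\le b$ there are restriction maps $L_a\to L_b$ and $R_a\to R_b$.

To each label $\lambda=(\tau,i,a,b)$ we attach a complex $E(\lambda)$, whose maps are restrictions:
\begin{align*}
\tau=\tc:&\quad \kk_\R\to L_a\oplus R_b&&\text{in degrees } i-1,\ i,\\
\tau=\tv:&\quad L_a\to L_b&&\text{in degrees } i,\ i+1,\\
\tau=\tho:&\quad R_a\to R_b&&\text{in degrees } i,\ i+1.
\end{align*}
Taking kernels and cokernels, we find in $\Db$
\[
E(\lambda)\cong
\begin{cases}
\kk_{[b,-a]}[-i]&\text{if }\tau=\tc\text{ and }a+b\le0,\\
\kk_{\oo{-a,b}}[1-i]&\text{if }\tau=\tc\text{ and }a+b>0,\\
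\kk_{\oc{-b,-a}}[-i]&\text{if }\tau=\tv,\\
\kk_{\co{a,b}}[-i]&\text{if }\tau=\tho.
\end{cases}
\]
Trivial labels give $0$, and each $\kk_I[-n]$ with $I\ne\emptyset$ comes from exactly one label. So we may identify graded intervals with non-trivial labels.

\begin{defi}[\cite{BG,BGO}]\label{D:bottleneck}
If $F\in\Db$ is isomorphic to a direct sum of objects $\kk_I[-n]$, the multiset of their labels is the \emph{graded barcode} $\B(F)$. It is well defined by~(D), applied to the cohomology sheaves of $F$.

Consider the partial bijections between two graded barcodes which preserve $\tau$ and $i$ and match all central labels. The \emph{bottleneck distance} $d_B$ is the infimum of the $\eps$ for which one of them has the following property: $E(\lambda)$ is $\eps$-interleaved with $E(\lambda')$ if $\lambda$ is matched with $\lambda'$, and with $0$ if $\lambda$ is unmatched.
\end{defi}

Preserving $\tau$ and $i$ is the usual rule for graded bars. In particular, a bounded open bar of degree $i-1$ may be matched with a closed bar of degree $i$.

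\begin{prop}\label{P:converse}
If $F$ and $G$ have graded barcodes, then
\[d_C(F,G)\le d_B(\B(F),\B(G))\le d_m(\B(F),\B(G)).\]
\end{prop}

\begin{proof}
The functors $\mathrm{R}q_!$ and $p^{-1}$ commute with direct sums. So a direct sum of $\eps$-interleavings is an $\eps$-interleaving, which gives the first inequality.

For the second, fix $\tau$ and $i$, and write $E(a,b)$ for $E(\tau,i,a,b)$. If $a\le a'$ and $b\le b'$, there is a restriction map of complexes $E(a,b)\to E(a',b')$, and a composite of restriction maps is the restriction map. By Lemma~\ref{L:thick}, $TL_a=L_{a-\eps}$ and $TR_a=R_{a-\eps}$. Hence
\[E(a,b)\star K_\eps=E(a-\eps,b-\eps),\]
convolution takes restriction maps to restriction maps, and $\phi$ is a restriction map. If $a,a'$ and $b,b'$ are $\eps$-close, the restriction maps
\[E(a-\eps,b-\eps)\to E(a',b'),\qquad E(a'-\eps,b'-\eps)\to E(a,b)\]
therefore form an $\eps$-interleaving. If $\tau\ne\tc$ and $b-a\le2\eps$, take $a'=b'=(a+b)/2$ to obtain an $\eps$-interleaving with $0$.
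\end{proof}

\section{Isometric comparison of systems and sheaves}

We now recall the two functors of~\cite{BGO}. They exchange the complexes of Definition~\ref{D:block} with the complexes $E(\lambda)$.

\subsection{The sheafification functor}

For a module $N$ over $\Delta^+$, the rule $\oo{-x,y}\mapsto N(x,y)^*$ is a presheaf on the basis of bounded open intervals. Let $\overline N$ be the associated sheaf. For a system $M$, put
\[\overline M=\bigoplus_{i\in\Z}\overline{M_i}\,[-i].\]
This object is written $\overline M^{MV}$ in~\cite{BGO}.

\begin{prop}\label{P:bar}
If $M$ is a bounded pfd system, then $\overline M\cong\bigoplus_{\lambda\in\dgm M}E(\lambda)$. In other words, $\B(\overline M)=\dgm M$.
\end{prop}

\begin{proof}
The contravariant functor $N\mapsto\overline N$ is exact and commutes with pointwise finite direct sums. It takes $\kk^{\R^2}$ to $\kk_\R$, and so it takes the submodule $\kk^{\R\times Y}$ to a quotient of $\kk_\R$. The stalk of this quotient at $t$ is non-zero exactly when $t+\eta\in Y$ for all $\eta>0$. So the quotient is $R_{\inf Y}$. In the same way $\kk^{X\times\R}$ goes to $L_{\inf X}$.

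The complex defining a block system $S$ with label $\lambda$ therefore goes to $E(\lambda)$. By exactness $\overline{S_n}=H^n(E(\lambda))$, and at most one of these sheaves is non-zero. Hence $\overline S\cong E(\lambda)$, and Theorem~\ref{T:class} concludes.
\end{proof}

\subsection{The functor $\Psi$}

Represent $F\in\Db$ by a bounded below complex of acyclic sheaves. For overlapping bounded open intervals $U$ and $U'$, the sequence of complexes
\[0\to F(U\cup U')\to F(U)\oplus F(U')\to F(U\cap U')\to0\]
is exact. So the homology of $(x,y)\mapsto F(\oo{-x,y})^*$ is a system $\Psi F$, with
\[(\Psi F)_i(x,y)=H^i(\oo{-x,y};F)^*.\]
Comparison with an injective resolution shows that $\Psi F$ does not depend on the chosen complex, and that $\Psi$ is a contravariant functor on $\Db$. The description of the sections of $L_a$ and $R_a$ gives
\begin{equation}\label{eq:PsiE}
\Psi E(\tau,i,a,b)\cong S_i^\tau\bigl(\oo{a,\infty},\oo{b,\infty}\bigr).
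\end{equation}

\begin{prop}\label{P:lip}
For all $F,G\in\Db$, one has $d_I(\Psi F,\Psi G)\le d_C(F,G)$.
\end{prop}

\begin{proof}
Represent objects by bounded below complexes of injectives, and morphisms by chain maps. Lemma~\ref{L:thick} gives an isomorphism of systems $\Psi(F\star K_\eps)\cong(\Psi F)[\vec\eps\,]$, natural in $F$, under which $\Psi(\phi_F)$ is the translation. So $\Psi$ takes $\eps$-interleavings to $\eps$-interleavings.
\end{proof}

\begin{prop}\label{P:zero}
If $M$ is a bounded pfd system, then $d_I(M,\Psi\overline M)=0$.
\end{prop}

\begin{proof}
Fix $\eta>0$. Write $M=\bigoplus_jS_j$ as in Theorem~\ref{T:class}, and let $E_j$ be the complex attached to the label of $S_j$. Then $\overline M\cong F=\bigoplus_jE_j$. Since $M$ is pfd, we also have $M=\prod_jS_j$. By~\eqref{eq:samelabel} and~\eqref{eq:PsiE}, $M$ is $\eta$-interleaved with $\prod_j\Psi E_j$.

It remains to compare this product with $\Psi F$. The natural maps
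\[\iota\colon\bigoplus_jH^n(U;E_j)\longrightarrow H^n(U;F)\]
commute with restrictions and connecting morphisms. They are injective, as the projections $F\to E_j$ show. The restriction $H^n(U^\eta;F)\to H^n(U;F)$ factors through the cohomology of the closure of $U$, which is compact. By~(F) it lands in the image of $\iota$, so it equals $\iota\rho$ for a unique map
\[\rho\colon H^n(U^\eta;F)\longrightarrow\bigoplus_jH^n(U;E_j).\]
As $\iota$ is injective, $\rho$ commutes with restrictions and connecting morphisms, and $\rho\iota$ is also the restriction from $U^\eta$ to $U$. Dualizing, we obtain morphisms of systems $\Psi F\to\prod_j\Psi E_j\to(\Psi F)[\vec\eta\,]$ whose composites in both orders are translations. So these two systems are $\eta$-interleaved, and $d_I(M,\Psi\overline M)\le2\eta$.
\end{proof}

\subsection{The isometry theorem}\label{S:iso}

\begin{proof}[Proof of Theorem~\ref{T:main}]
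1. By Proposition~\ref{P:bar}, $\overline M$ and $\overline N$ have graded barcodes $\dgm M$ and $\dgm N$. We have
\begin{align*}
d_I(M,N)&=d_I(\Psi\overline M,\Psi\overline N)&&\text{(Proposition~\ref{P:zero})}\\
&\le d_C(\overline M,\overline N)&&\text{(Proposition~\ref{P:lip})}\\
&\le d_B(\B(\overline M),\B(\overline N))\le d_m(\dgm M,\dgm N)&&\text{(Proposition~\ref{P:converse})}\\
&\le d_I(M,N)&&\text{(Proposition~\ref{P:stab}).}
\end{align*}
So all these numbers are equal.

2. By~(C), $F\cong\bigoplus_{\lambda\in\B(F)}E(\lambda)$, and a bounded interval meets only finitely many bars. So $\Psi F$ is the direct sum of the block systems~\eqref{eq:PsiE}, and only finitely many of these are non-zero on the subintervals of a given bounded interval. Thus $\Psi F$ is strongly pfd, with diagram $\B(F)$, and Proposition~\ref{P:bar} gives $\overline{\Psi F}\cong F$. The same holds for $G$. Now apply part~1 to $\Psi F$ and $\Psi G$.

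3. If $\overline M\cong\overline N$, then $d_I(M,N)=0$ by part~1. Conversely, if $d_I(M,N)=0$, the two diagrams have an $\eps$-matching for every $\eps>0$.

Fix a non-trivial label $\lambda=(\tau,i,a,b)$. Say that $(\tau,i,a',b')$ is $\eta$-close to $\lambda$ if $a,a'$ and $b,b'$ are $\eta$-close. For small $\eta>0$, all block systems whose label is $\eta$-close to $\lambda$ are non-zero in degree $i$ at a common point of $\Delta^+$. Indeed, for $\tau=\tc$ take both coordinates large; otherwise take the relevant coordinate in $\oo{a,b}$ and the other one large. As $M$ and $N$ are pfd, their diagrams contain only finitely many such labels. So for small enough $\eps$, an $\eps$-matching must match every copy of $\lambda$ with a copy of $\lambda$. Hence $\dgm M=\dgm N$, and $\overline M\cong\overline N$ by Proposition~\ref{P:bar}.
\end{proof}

\begin{remark}
The proof of Proposition~\ref{P:stab} only uses an interleaving of $M_i$ and $N_i$ for each $i$. So for bounded pfd systems we also obtain $d_I(M,N)=\sup_i d_I(M_i,N_i)$. Similarly, the proof of $d_C\le d_B$ does not use the conditions on types and degrees in Definition~\ref{D:bottleneck}, so dropping them does not change $d_B$ in Theorem~\ref{T:main}.
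\end{remark}

\subsection{Two examples}

\begin{ex}
We revisit Curry's example from~\cite{BG,BGO}. Let $M$ and $N$ be the level-sets systems of the first coordinate function and of the zero function on the unit circle. In both cases $V_0=V_1=\kk$, and all the modules $A_i^0$ and $B_i^0$ vanish. Reading off where the filtrations jump, we find
\begin{align*}
\dgm M&=\{(\tc,0,-1,-1),\ (\tc,1,1,1)\},&\overline M&\cong\kk_{[-1,1]}\oplus\kk_{\oo{-1,1}},\\
\dgm N&=\{(\tc,0,0,0),\ (\tc,1,0,0)\},&\overline N&\cong\kk_{\{0\}}\oplus\kk_{\{0\}}[-1].
\end{align*}
All three distances are therefore equal to $1$.

This example also shows why we prove $d_C\le d_I$ through matchings, instead of sheafifying an interleaving. An interleaving map $\overline N\star K_1\to\overline M$ is an isomorphism on $H^1(\R;-)$. So its component $\kk_{[-1,1]}[-1]\to\kk_{\oo{-1,1}}$ is non-zero. The sheafification of a morphism of systems has no component between different degrees.
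\end{ex}

\begin{ex}\label{E:nonconstr}
Let $M=\bigoplus_{n\ge1}\kk^{\R\times\oo{-1/n,0}}$, placed in degree $0$. For each $t\in\R$, only finitely many summands are non-zero on the intervals which contain $t$ and lie in a small fixed neighbourhood of $t$. So $M$ is strongly pfd. However $\overline M=\bigoplus_{n\ge1}\kk_{\co{-1/n,0}}$ has stalks of unbounded dimension near $0$. It is therefore not constructible, contrary to~\cite[Lemma~4.3]{BGO}. Theorem~\ref{T:main} applies to it all the same.
\end{ex}

\begin{thebibliography}{CCGGO09}

\bibitem[BBF21]{BBF} U.~Bauer, M.~B. Botnan and B.~Fluhr. Structure and interleavings of relative interlevel set cohomology. arXiv:2108.09298.

\bibitem[BF22]{BF} U.~Bauer and B.~Fluhr. Relative interlevel set cohomology categorifies extended persistence diagrams. arXiv:2205.15275.

\bibitem[BaL15]{BaL} U.~Bauer and M.~Lesnick. Induced matchings and the algebraic stability of persistence barcodes. \emph{J. Comput. Geom.} 6 (2015). arXiv:1311.3681.

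\bibitem[BG22]{BG} N.~Berkouk and G.~Ginot. A derived isometry theorem for sheaves. \emph{Adv. Math.} 394 (2022). arXiv:1805.09694.

\bibitem[BGO19]{BGO} N.~Berkouk, G.~Ginot and S.~Oudot. Level-sets persistence and sheaf theory. arXiv:1907.09759.

\bibitem[Bje21]{Bje} H.~B. Bjerkevik. On the stability of interval decomposable persistence modules. \emph{Discrete Comput. Geom.} 66 (2021). arXiv:1609.02086.

\bibitem[BCB20]{BCB} M.~B. Botnan and W.~Crawley-Boevey. Decomposition of persistence modules. \emph{Proc. Amer. Math. Soc.} 148 (2020). arXiv:1811.08946.

\bibitem[BoL18]{BoL} M.~B. Botnan and M.~Lesnick. Algebraic stability of zigzag persistence modules. \emph{Algebr. Geom. Topol.} 18 (2018). arXiv:1604.00655.

\bibitem[Bur17]{Bur} D.~Burghelea. A refinement of Betti numbers and homology in the presence of a continuous function, I. \emph{Algebr. Geom. Topol.} 17 (2017). arXiv:1501.01012.

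\bibitem[CdSM09]{CdSM} G.~Carlsson, V.~de Silva and D.~Morozov. Zigzag persistent homology and real-valued functions. \emph{Proc. 25th Symposium on Computational Geometry}, 2009.

\bibitem[CCGGO09]{CCGGO} F.~Chazal, D.~Cohen-Steiner, M.~Glisse, L.~Guibas and S.~Oudot. Proximity of persistence modules and their diagrams. \emph{Proc. 25th Symposium on Computational Geometry}, 2009.

\bibitem[CO20]{CO} J.~Cochoy and S.~Oudot. Decomposition of exact pfd persistence bimodules. \emph{Discrete Comput. Geom.} 63 (2020). arXiv:1605.09726.

\bibitem[CEH09]{CEH} D.~Cohen-Steiner, H.~Edelsbrunner and J.~Harer. Extending persistence using Poincar\'e and Lefschetz duality. \emph{Found. Comput. Math.} 9 (2009).

\bibitem[CB15]{CB} W.~Crawley-Boevey. Decomposition of pointwise finite-dimensional persistence modules. \emph{J. Algebra Appl.} 14 (2015), 1550066.

\bibitem[Cur14]{Cur} J.~Curry. \emph{Sheaves, cosheaves and applications}. Ph.D. thesis, University of Pennsylvania, 2014. arXiv:1303.3255.

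\bibitem[Gab62]{Gab} P.~Gabriel. Des cat\'egories ab\'eliennes. \emph{Bull. Soc. Math. France} 90 (1962).

\bibitem[God58]{God} R.~Godement. \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}. Hermann, 1958.

\bibitem[KS90]{KS90} M.~Kashiwara and P.~Schapira. \emph{Sheaves on manifolds}. Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem[KS18]{KS18} M.~Kashiwara and P.~Schapira. Persistent homology and microlocal sheaf theory. \emph{J. Appl. Comput. Topol.} 2 (2018). arXiv:1705.00955.

\bibitem[Ush23]{Ush23} M.~Usher. Abstract interlevel persistence for Morse--Novikov and Floer theory. arXiv:2302.14342.

\bibitem[Ush26]{Ush26} M.~Usher. Filtered cospans and interlevel persistence with boundary conditions. arXiv:2512.24025.

\end{thebibliography}

\end{document}
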